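\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\TT{\mathbb T}
\def\var{\varepsilon}
\def\sgn{\operatorname{sgn}}

\begin{document}

\centerline{\bf\Large On the optimal speed of convergence}
\centerline{\bf\Large in Ramanujan's conjecture on continued fractions}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let the real coefficients of the continued fraction
\begin{equation}
\frac{-a_1}{1-\frac{a_2}{1-\frac{a_3}{1-\dots}}}\label{fr}
\end{equation}
tend to a limit $a=1/(4\cos^2\pi\rho)>\frac14$. Ramanujan asserted that (\ref{fr}) then diverges (see [ABJL]). Gill [Gi] proved this under the condition
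\begin{equation}\sum_n|a_n-a|<\infty.\label{gill}\end{equation}
Glutsyuk [Gl] and Tsygvintsev [Ts] found counterexamples to the general assertion. Glutsyuk constructed one for every $a$, and showed that (\ref{gill}) is optimal when $\rho$ is rational. For irrational $\rho$ his construction gives no rate. We show that in the irrational case Gill's condition is never optimal, and we find the optimal conditions. The infimum of $\limsup n|a_n-a|$ over convergent fractions is $\frac\pi4(1-\frac1\mu)\sqrt{a(4a-1)}$, where $\mu$ is the irrationality exponent of $\rho$ (Theorem \ref{th1}). We characterize the majorants $r_n$ that allow convergence with $a_n-a=O(r_n)$: all monotone ones, and arbitrary ones if $\mu<\infty$ (Theorem \ref{th2}). Finally, (\ref{fr}) diverges whenever $\sum_{j\le n}|\ln(a_j/a)|\le\frac12\sin(\pi\rho)\ln n+O(1)$, and the $O(1)$ cannot be replaced by any sequence tending to $+\infty$ (Theorem \ref{th3}).
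\end{abstract}

\section{Main results and outline of the paper}

\subsection{Main results}

Fix $a>\frac14$ and write
$$a=\frac1{4\cos^2\pi\rho},\quad 0<\rho<\frac12,\qquad \sigma=\sin\pi\rho=\sqrt{1-\frac1{4a}}.$$
Thus $\rho$ is the rotation number of the elliptic map $z\mapsto-a/(1+z)$. \emph{Throughout, $\rho$ is irrational.} Let $p_k/q_k$ be its convergents, and let
$$\mu=1+\limsup_{k\to\infty}\frac{\ln q_{k+1}}{\ln q_k}\in[2,\infty]$$
be its irrationality exponent. One has $\mu=2$ for almost every $a$, and $\mu<\infty$ outside a set of Hausdorff dimension zero. All the $a_n$ are taken positive. For nonzero real $a_n\to a$ this is no restriction (Remark \ref{fin}).

\begin{theorem}\label{th1}
Put
$$c(a)=\frac\pi4\Big(1-\frac1\mu\Big)\sqrt{a(4a-1)}.$$
If $\limsup n|a_n-a|<c(a)$, then (\ref{fr}) diverges. For every $C>c(a)$ there is a convergent fraction (\ref{fr}) with $|a_n-a|\le C/n$ for large $n$. If $\mu=2$, there is no such fraction for $C=c(a)$.
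\end{theorem}

\begin{definition}
A sequence $r_n\ge0$, $r_n\to0$, is \emph{admissible} if there is a convergent fraction (\ref{fr}) with $a_n-a=O(r_n)$. We write $S_n=\sum_{j\le n}r_j$.
\end{definition}

\begin{theorem}\label{th2}
(a) Let $\mu<\infty$. A sequence $r_n$ is admissible if and only if
$$\liminf_{n\to\infty}\frac{S_n}{\ln n}>0.$$

(b) Let $\mu$ be arbitrary. A positive nonincreasing sequence $r_n\to0$ is admissible if and only if
$$\liminf_{k\to\infty}\frac{S_{T_k}}{\ln q_k}>0,\qquad T_k=\lceil q_{k-1}q_k\ln q_k\rceil.$$
\end{theorem}

The next theorem replaces Gill's condition. Denote
$$t_n=\ln(a_n/a),\qquad L_n=\sum_{j\le n}|t_j|.$$

\begin{theorem}\label{th3}
(a) If $L_n\le\frac\sigma2\ln n+O(1)$, then (\ref{fr}) diverges.

(b) For every sequence $h_n\to+\infty$ there is a convergent fraction (\ref{fr}) with $a_n\to a$ and $L_n\le\frac\sigma2\ln n+h_n$ for large $n$.
\end{theorem}

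In particular, the least value of $\limsup\frac1{\ln n}\sum_{j\le n}|a_j-a|$ over convergent fractions with $a_n\to a$ is $\frac14\sqrt{a(4a-1)}$, whatever the irrational number $\rho$.

\begin{remark}
For rational $\rho$, Glutsyuk [Gl] obtains convergence with $a_n-a=o(1/n)$, among other rates. So the formula for $c(a)$ holds for every $a>\frac14$, with the usual convention $\mu=1$ for rational numbers. The explicit examples of [Ts] have $a_n-a=O(1/n)$ and $\rho=1/q$, $q$ odd. In the complex setting, Lorentzen [Lo] extended Gill's theorem and gave a convergent elliptic example with $a_n-a=O(1/n)$. Bowman and Mc Laughlin [BM] described the limit set of the approximants under (\ref{gill}). We know of no earlier quantitative result of the above kind for real coefficients and irrational $\rho$.

Two cases are not treated here: the endpoint $C=c(a)$ when $\mu>2$, and a criterion for nonmonotone majorants when $\mu=\infty$.
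\end{remark}

\subsection{Refinements and the scheme of the proofs}

Theorem \ref{th3} has a sharper form that takes the arithmetic of $\rho$ into account. Put
$$W(n)=\max_k\min(q_k,\,n/q_k).$$
Then $W(n)=q_k$ on $[q_k^2,q_kq_{k+1}]$, and $W(n)=n/q_{k+1}$ on $[q_kq_{k+1},q_{k+1}^2]$. Hence
\begin{equation}
W(n)\le\sqrt n,\qquad W(q_k^2)=q_k,\qquad\liminf\frac{\ln W(n)}{\ln n}=\frac1\mu.\label{W}
\end{equation}

\begin{theorem}\label{th4}
(a) If (\ref{fr}) converges, then $L_n-\sigma\ln W(n)\to+\infty$.

(b) The following two statements are equivalent.

\noindent(i) For every $h_n\to+\infty$ there is a convergent fraction (\ref{fr}) with $a_n\to a$ and $L_n\le\sigma\ln W(n)+h_n$ for large $n$.

\noindent(ii) $\displaystyle\sum_{k:\ q_k\not\equiv2\ (\mathrm{mod}\ 4)}\frac{\ln q_{k+1}}{q_k^2}<\infty$.
\end{theorem}

Condition (ii) holds whenever $\mu<\infty$, and for all Brjuno numbers. By (\ref{W}), Theorem \ref{th4}(a) implies Theorem \ref{th3}(a) and the necessity in Theorem \ref{th2}(a).

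In Section 2 we reduce the problem to steering an orbit of a perturbed circle rotation. Roughly, convergence means that the contraction accumulated along the orbit outweighs its close returns to one marked point. Theorems \ref{th1} and \ref{th2}(b) are proved in Section 3, Theorem \ref{th2}(a) in Section 4, and Theorems \ref{th3} and \ref{th4} in Section 5.

The phase variable we use is a version of the modified Pr\"ufer angle [KLS]. Sign-type perturbations and the mean value $2/\pi$ come from the theory of embedded eigenvalues: see Atkinson and Everitt [AE], and for the discrete case Liu [Li] and Chu, Liu and Lyu [CLL]. Liu also adjusts a sign-type perturbation so as to cancel the phase drift. In that problem only the growth of solutions matters, and the threshold has the same form for all irrational rotation numbers. The factor $1-1/\mu$ here is due to the close returns. The idea of following a sequence of rational rotations is taken from [Gl].

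Let $\TT=\rr/\zz$, and let $\|x\|$ be the distance from $x$ to $0$ in $\TT$. We use the following standard facts [Kh]:
\begin{equation}
\frac1{2q_{k+1}}<|q_k\rho-p_k|<\frac1{q_{k+1}},\qquad \|j\rho\|>\frac1{2q_k}\ \ (0<j<q_k),\qquad q_{k+2}\ge2q_k.\label{cf}
\end{equation}
In particular, the points $x+j\rho$, $1\le j\le q_k$, are within $1/q_{k+1}$ of the vertices of the regular polygon $x+\frac1{q_k}\zz$. So every point of $\TT$ is within $2/q_k$ of one of them.

\section{Reduction to circle dynamics}

Let $\tau_n=P_n/Q_n$ be the approximants of (\ref{fr}), with $P_{-1}=Q_0=1$ and $P_0=Q_{-1}=0$. The sequences $a^{-n/2}P_n$ and $a^{-n/2}Q_n$ solve
$$y_n=2\cos(\pi\rho)\,y_{n-1}-e^{t_n}y_{n-2}.$$
For a nonzero real solution, define its phase $x_n\in\TT$ by
$$(y_{n-1},y_n)=R_n\big(\sin\pi x_n,\ \sin\pi(x_n+\rho)\big),\qquad R_n\in\rr.$$
Thus $\pi x_n$ is a polar angle in suitable linear coordinates. One step of the recurrence multiplies the first component by $e^{t_n}$, and then applies the map $(y,y')\mapsto(y',2\cos(\pi\rho)y'-y)$. The second operation adds $\rho$ to the phase. The first acts as the time $t_n$ map $\Phi_{t_n}$ of the vector field
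$$v(x)=\frac{\sin\pi x\,\sin\pi(x+\rho)}{\pi\sigma}=\frac{\cos\pi\rho-\cos\pi(2x+\rho)}{2\pi\sigma},$$
because the logarithmic derivative of $\sin\pi x/\sin\pi(x+\rho)$ is $1/v$. We have
$$|v|\le V:=\frac1{\pi\sigma},\qquad v'(x)=\frac{\sin\pi(2x+\rho)}\sigma,\qquad\int_\TT|v'|=\frac2{\pi\sigma}.$$
Put $f_t=\Phi_t+\rho$ and $F_n=f_{t_n}\circ\dots\circ f_{t_1}$. An \emph{orbit} is a sequence $x_n=F_n(x_0)$. Its \emph{contraction} is $G_n=1/F_n'(x_0)$. The \emph{gain} over an interval of time is the increment of $\ln G_n$. For one step it equals
\begin{equation}
\ln G_n-\ln G_{n-1}=-\int_0^{t_n}v'(\Phi_s(x_{n-1}))\,ds.\label{gain}
\end{equation}
Consequently, for $m\le n$,
\begin{equation}
\|x_n-x_m-(n-m)\rho\|\le V(L_n-L_m),\qquad|\ln G_n-\ln G_m|\le\frac{L_n-L_m}\sigma.\label{basic}
\end{equation}

\begin{lemma}\label{crit}
(a) If $\tau_n$ converges in $\rr\cup\{\infty\}$, then some orbit satisfies $G_n\|x_n\|\to\infty$.

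(b) Let $t_n$ be bounded. If some orbit satisfies $G_n\|x_n\|\to\infty$ and $\sum|t_n|/G_n<\infty$, then $\tau_n$ converges in $\rr\cup\{\infty\}$.
\end{lemma}

\begin{proof}
The initial phase of the solution $a^{-n/2}(P_n-\tau Q_n)$ depends homeomorphically on $\tau\in\rr\cup\{\infty\}$. Its phase at time $n$ is $0$ exactly when $\tau=\tau_{n-1}$. So $\tau_n$ converges if and only if $F_n^{-1}(0)$ converges in $\TT$.

The function $\cot\pi(z-x)$ is an affine coordinate on $\TT\setminus\{x\}$, and $f_t$ is projective. Therefore
$$\cot\pi(f_t(z)-f_t(x))=\frac{\cot\pi(z-x)}{f_t'(x)}+b(t,x),$$
where $b$ is smooth and $b(0,x)=0$. Fix an orbit and use the coordinate $\zeta=\cot\pi(z-x_0)$. By induction,
$$\cot\pi(F_n(z)-x_n)=G_n(\zeta-\beta_n),\qquad\beta_n-\beta_{n-1}=-b(t_n,x_{n-1})/G_n.$$
Thus $F_n^{-1}(0)$ has coordinate $\zeta_n=\beta_n-\cot(\pi x_n)/G_n$. This proves (b).

Since $v(-\rho)=0$, we have $F_{n+1}^{-1}(0)=F_n^{-1}(-\rho)$. Hence
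$$\zeta_{n+1}-\zeta_n=\frac{\cot\pi x_n-\cot\pi(x_n+\rho)}{G_n}=\frac1{\pi G_nv(x_n)}.$$
In case (a), choose $x_0\ne\lim F_n^{-1}(0)$. Then $\zeta_n$ has a finite limit, so $G_n|v(x_n)|\to\infty$. Finally, $|v(x)|\le\|x\|/\sigma$.
\end{proof}

\begin{remark}\label{fin}
Changing finitely many nonzero coefficients to other nonzero values does not affect convergence in $\rr\cup\{\infty\}$. An infinite limit becomes finite after any change of $a_2$. So the value $\infty$ may be allowed in the proofs, and a construction may start at any time and from any phase. Note also that $\sum|t_n|/G_n<\infty$ whenever $t_n=O(r_n)$ and $\ln G_n\ge cS_n-O(1)$ with $c>0$.
\end{remark}

\section{Monotone majorants. Proof of Theorems \ref{th1} and \ref{th2}(b)}

In this section $r_n>0$ is nonincreasing and tends to $0$. For $\lambda>0$ put
$$N_k(\lambda)=\#\Big\{n:\ r_n>\frac\lambda{q_{k-1}q_k}\Big\},\qquad\Lambda(\lambda)=\liminf_{k\to\infty}\frac{S_{N_k(\lambda)}}{\ln q_k}.$$

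\begin{proposition}\label{mono}
(a) Let $\lambda_0=1/(4V)$. If (\ref{fr}) converges and $|t_n|\le r_n$ for large $n$, then $\Lambda(\lambda_0)\ge\pi\sigma/2$.

(b) For every $\gamma\in(0,\frac2{\pi\sigma})$ there is $\lambda_1>0$, depending only on $a$ and $\gamma$, with the following property. If $\Lambda(\lambda_1)>1/\gamma$, then some fraction (\ref{fr}) with $|t_n|\le r_n$ for large $n$ converges.
\end{proposition}

The Proposition is proved below. First we deduce the theorems.

\subsection{Deduction of the theorems}

For $r_n=C'/n$ and every $\lambda$, one has $S_{N_k(\lambda)}=C'\ln(q_{k-1}q_k)+O(1)$. So $\Lambda(\lambda)=C'/(1-1/\mu)$. Since $a_n-a=at_n(1+o(1))$ and $a\sigma=\frac12\sqrt{a(4a-1)}$, the first two statements of Theorem \ref{th1} follow. The endpoint statement is proved in the next subsection.

For Theorem \ref{th2}(b), suppose that $r_n$ is admissible. Multiplying it by a constant, we get $\Lambda(\lambda_0)\ge\pi\sigma/2$. If $N_k(\lambda_0)\le T_k$, then $S_{T_k}\ge S_{N_k(\lambda_0)}$. Otherwise $S_{T_k}\ge\lambda_0\ln q_k$. Hence $\liminf S_{T_k}/\ln q_k>0$.

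Conversely, we always have $S_{N_k(\lambda_1)}\ge S_{T_k}-\lambda_1(\ln q_k+1)$. If $\liminf S_{T_k}/\ln q_k>0$, then a large constant multiple of $r_n$ satisfies $\Lambda(\lambda_1)>1/\gamma$. Theorem \ref{th2}(b) follows.

\subsection{Proof of divergence}

Take an orbit from Lemma \ref{crit}(a), and put $N_k=N_k(\lambda_0)$. Note that $N_k\to\infty$. For large $k$ and $n\ge N_k$, the difference $x_{n+q_{k-1}}-x_n$ is within $1/(4q_k)$ of $q_{k-1}\rho-p_{k-1}$, by (\ref{basic}). By (\ref{cf}), the points $x_{N_k+jq_{k-1}}$ therefore move in one direction, with steps between $1/(4q_k)$ and $5/(4q_k)$. They make a full turn within $4q_k$ such steps. So $\|x_n\|\le1/q_k$ for some $n\in[N_k,N_k+4q_{k-1}q_k]$. On this interval $L_n$ grows by at most $4\lambda_0$. Hence
\begin{equation}G_{N_k}/q_k\to\infty.\label{need}\end{equation}

Let $\var>0$. By uniform equidistribution, there is $B$ such that
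$$\frac1B\sum_{j=0}^{B-1}|v'(x+j\rho)|\le\frac2{\pi\sigma}+\var\quad\text{for all }x.$$
By (\ref{gain}) and (\ref{basic}), the gain over $(m,m+B]$ is at most $(\frac2{\pi\sigma}+2\var)Br_{m+1}$ for large $m$. Since $r_n$ is monotone, this gives $\ln G_n\le(\frac2{\pi\sigma}+2\var)S_n+O(1)$. Together with (\ref{need}), this proves Proposition \ref{mono}(a).

Now let $\mu=2$ and $|a_n-a|\le c(a)/n$ for large $n$, and suppose that (\ref{fr}) converges. We may take $r_n=\frac{\pi\sigma}{4n}+\frac A{n^2}$ with a constant $A>0$. Then $N_k=O(q_k^2)$. For every large $N$ there is a denominator $q\in[N^{1/4},N^{1/2}]$. Any $q$ consecutive phases with indices in $[N,2N]$ lie within $O(1/q+q/N)=O(N^{-1/4})$ of the vertices of a regular $q$-gon. Over these indices $r_n$ varies by a factor $1+O(N^{-1/2})$. As $|v'|$ is Lipschitz, the gain over $(N,n]$, for $n\le2N$, is at most $\frac12\ln(n/N)+O(N^{-1/4})$. Summing over dyadic $N$ gives $G_n=O(\sqrt n)$. This contradicts (\ref{need}), and proves the endpoint statement of Theorem \ref{th1}.

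\subsection{The construction of convergent fractions}

\begin{lemma}\label{block}
For every $\gamma\in(0,\frac2{\pi\sigma})$ there are $B\in\mathbb N$ and $\kappa,r_*>0$ with the following property. For all $x\in\TT$, $0<r\le r_*$ and $|s|\le\kappa r$, there are $t_1,\dots,t_B\in[-r,r]$ that take $x$ to $x+B(\rho+s)$ with gain at least $\gamma Br$.
\end{lemma}

\begin{proof}
Choose $\alpha>0$ with $(1-2\alpha)\frac2{\pi\sigma}>\gamma$. For $u\in[-1,1]$ put
$$g_u=-(1-\alpha)\sgn v'+u\alpha\sgn v,\qquad t_j=r\,g_u(x+(j-1)\rho).$$
Up to errors $O(B^2r^2)$, the total displacement from $x+B\rho$ and the total gain are
$$r\sum_{j=0}^{B-1}(g_uv)(x+j\rho)\qquad\text{and}\qquad-r\sum_{j=0}^{B-1}(g_uv')(x+j\rho).$$
The function $v$ is even about $-\rho/2$, so $\int v\sgn v'=0$. Hence
$$\int g_uv=u\alpha\int|v|,\qquad-\int g_uv'\ge(1-2\alpha)\frac2{\pi\sigma}>\gamma.$$
These integrands are Riemann integrable and affine in $u$, so their averages along the rotation converge uniformly in $x$ and $u$. Put $\kappa=\frac\alpha2\int|v|$. Take $B$ large, and then $r_*$ small. The gain is then at least $\gamma Br$ for all $u$. The displacement is at least $\kappa Br$ for $u=1$, and at most $-\kappa Br$ for $u=-1$. It is continuous in $u$, so it takes the value $Bs$.
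\end{proof}

Put $\lambda_1=1/\kappa$. Split time into blocks $(jB,(j+1)B]$, starting from a large $j$. In a given block let $r=r_{(j+1)B}$, and define the \emph{level} $k$ of the block by
\begin{equation}\frac{\lambda_1}{q_kq_{k+1}}<r\le\frac{\lambda_1}{q_{k-1}q_k}.\label{level}\end{equation}
The level is nondecreasing in $j$ and tends to infinity. By (\ref{cf}), $|p_k/q_k-\rho|<\kappa r$. So Lemma \ref{block} lets us choose the $t_n$ in the block, with $|t_n|\le r\le r_n$, in such a way that
$$x_{(j+1)B}=x_{jB}+Bp_k/q_k$$
and the gain is at least $\gamma Br$.

Let $x$ be the starting phase. At the beginning of every block of level $k$ we have $q_kx_{jB}=q_kx+c_k$ in $\TT$, where $c_k$ depends neither on the block nor on $x$. The set of $x$ with $\|q_kx+c_k\|<k^{-2}$ has measure at most $2k^{-2}$. By the Borel--Cantelli lemma, we can choose $x$ outside these sets for all large $k$.

Inside a block, $x_n=x_{jB}+(n-jB)p_k/q_k+O(r)$. Since $q_k$ grows at least exponentially, (\ref{level}) gives
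$$\|x_n\|\ge\frac1{k^2q_k}-O\Big(\frac1{q_{k-1}q_k}\Big)=q_k^{-1-o(1)}.$$
By monotonicity of $r_n$, we have $\ln G_n\ge\gamma S_n-O(1)$. By (\ref{level}), $N_k(\lambda_1)<n+B$. Hence
$$\ln G_n\ge\gamma S_{N_k(\lambda_1)}-O(1)\ge(1+\var)\ln q_k$$
for some $\var>0$ and all large $n$. Thus $G_n\|x_n\|\to\infty$. Lemma \ref{crit}(b) and Remark \ref{fin} give convergence. Proposition \ref{mono} is proved.

\section{Arbitrary majorants. Proof of Theorem \ref{th2}(a)}

The necessity follows from Theorem \ref{th4}(a), which is proved in Section 5. Let $\mu<\infty$ and $\liminf S_n/\ln n>0$. Fix $c,\nu>0$ with $\|j\rho\|\ge cj^{-\nu}$ for all $j\ge1$. Let $N$ be a large integer, depending only on $a$ and specified below.

Multiply $r_n$ by a large constant. Then replace by zero all the terms with $r_n<n^{-2}$, and finitely many initial terms. Call $n$ \emph{active} if $r_n>0$. We may thus assume that $r_n\le1$, that the sum of $n^{-2}$ over active $n$ is at most $1/N$, and that
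\begin{equation}S_n\ge(5N+5)(\nu+6)\ln n\quad\text{for large }n.\label{big}\end{equation}
Let the $\xi_n$ be independent random variables, uniform on $[-n^{-2},n^{-2}]$ for active $n$ and zero otherwise.

\medskip
{\bf Choice of $t_n$.} Split time into consecutive blocks $I$ with $N\le\sum_Ir_n\le N+1$. By the pigeonhole principle, each block contains a set $I'$ of active indices with two properties: $\beta=\sum_{I'}r_n\in[1,2]$, and all the points $(n-1)\rho$, $n\in I'$, lie within $1/N$ of one point $z_*$. Put
$$t_n=\omega r_n+\xi_n\ \ (n\in I'),\qquad t_n=\xi_n\ \ (n\in I\setminus I').$$
The sign $\omega=\pm1$ will depend only on the phase at the beginning of the block. Note that $|t_n|\le2r_n$ and $\sum_I|t_n|\le3$.

In the variable $z_n=x_n-n\rho$, step $n$ is the time $t_n$ map of the field $v(z+(n-1)\rho)$. By Gronwall's inequality, the map of the whole block is $O(1/N)$-close in $C^1$ to the time $\omega\beta$ map of $v(z+z_*)$. So the gain of the block is $-\ln\Phi'_{\omega\beta}(y)+O(1/N)$, where $y$ is the initial value of $z+z_*$.

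The map $\Phi_t$ is induced by a matrix $A_t$ with eigenvalues $e^{\pm t/2}$, and $A_t+A_{-t}=2\cosh(t/2)\,\mathrm{Id}$. Also $\Phi_t'(y)=|A_tu|^{-2}$, where $u$ is a unit vector in the direction corresponding to $y$. By the triangle inequality, one of the two signs gives
$$-\ln\Phi'_{\omega\beta}(y)\ge2\ln\cosh\tfrac12>0.24.$$
Choose this sign, and take $N$ so large that the gain of each block is at least $1/5$. By (\ref{big}), for every realization of the $\xi_n$,
\begin{equation}\ln G_n\ge\frac{S_n}{5N+5}-O(1)\ge(\nu+5)\ln n\quad\text{for large }n.\label{grow}\end{equation}

{\bf Estimate of the close returns.} Let $m_1<m_2<m_3\le n$ be the last three active indices up to time $n$. Condition on $x_{m_1-1}$, and fix one of the at most eight possible patterns of signs at these three steps. Then $x_n$ is a smooth function of $\xi_{m_1},\xi_{m_2},\xi_{m_3}$. The phase $\hat x_j=x_{m_j-1}$ depends only on the $\xi_{m_i}$ with $i<j$.

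We claim that $|v(\hat x_j)|\ge c'n^{-\nu}$ for some $j$, if the constant $c'>0$ is small enough. Otherwise each $\hat x_j$ is within $O(c'n^{-\nu})$ of one of the two zeros of $v$, and the flow moves it by $O(c'n^{-\nu})$. Two of the three points are near the same zero. Then $\|(m_j-m_i)\rho\|=O(c'n^{-\nu})$ for some $i<j$, contrary to the choice of $\nu$.

Let $j$ be the first index with $|v(\hat x_j)|\ge c'n^{-\nu}$. The event that it takes a given value does not involve $\xi_{m_j}$. The derivative $\partial x_n/\partial\xi_{m_j}$ equals $v(\hat x_j)$ times a factor lying between two positive constants. The density of $\xi_{m_j}$ is at most $n^2$. Summing over $j$ and over the sign patterns, we obtain
$$\mathbb P(\|x_n\|\le\var)=O(\var n^{\nu+2}).$$
By the Borel--Cantelli lemma, almost surely $\|x_n\|\ge n^{-\nu-4}$ for large $n$. Now (\ref{grow}), Lemma \ref{crit}(b) and Remark \ref{fin} give convergence. Theorem \ref{th2}(a) is proved.

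\section{Partial sums. Proof of Theorems \ref{th3} and \ref{th4}}

Put $E_n=e^{L_n/\sigma}$. By (\ref{basic}), $G_n\le E_n$.

\subsection{Proof of Theorem \ref{th4}(a)}

Take an orbit from Lemma \ref{crit}(a). Given $K>0$, choose $n_0$ such that $E_n\|x_n\|\ge K$ for $n\ge n_0$. In particular, $E_n\ge2K$ for these $n$. Let $q$ be any of the $q_k$, let $m\ge n_0$, and put $\ell=L_{m+q}-L_m$. Some $n\in(m,m+q]$ has $\|x_n\|\le2/q+V\ell$. So
$$K\le E_{m+q}(2/q+V\ell).$$
Hence either $E_{m+q}\ge Kq/4$, or $E_{m+q}\ell\ge K/(2V)$. In the second case
$$E_{m+q}-E_m=E_{m+q}(1-e^{-\ell/\sigma})\ge\tfrac12E_{m+q}\min(1,\ell/\sigma)\ge K/4.$$
By induction, $E_{n_0+jq}\ge\frac K4\min(j,q)$. It follows that $E_n\ge\frac K{16}\min(q,n/q)$ for $n\ge2n_0$ (for $n\le4q$ use $E_n\ge2K$). Since $n_0$ does not depend on $q$, we get $E_n\ge KW(n)/16$ for $n\ge2n_0$. As $K$ is arbitrary, Theorem \ref{th4}(a) is proved.

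\subsection{The construction of optimal sequences}

Here we prove Theorem \ref{th3}(b) (\emph{Case A}) and the implication (ii)$\Rightarrow$(i) of Theorem \ref{th4}(b) (\emph{Case B}).

For $\omega=\pm1$ put $x^\omega=-\omega/4-\rho/2$. Then $v(x^\omega)=\cos(\pi\rho)/(2\pi\sigma)>0$. Define the \emph{loss} of step $n$ as $|t_n|/\sigma$ minus its gain. If $t_n=\omega|t_n|$, then by (\ref{gain}) the loss equals
\begin{equation}
\frac2\sigma\int_0^{|t_n|}\sin^2\pi\big(\Phi_{\omega s}(x_{n-1})-x^\omega\big)\,ds.\label{loss}
\end{equation}
So a step made at distance $d$ from $x^\omega$ has loss $O(|t_n|(d^2+t_n^2))$. When $d$ and $t_n$ are small, the flow moves the phase in the direction $\omega$ by $(1+o(1))v(x^\omega)|t_n|$.

Write $q=q_k$, $q'=q_{k+1}$ and $\delta=q\rho-p_k$. The integer $\omega q+2p_k$ is divisible by $4$ exactly when $q\equiv2\pmod4$. Therefore, for either sign $\omega$,
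\begin{equation}
\operatorname{dist}\Big(\omega x^\omega,\ \frac l{4q}+\frac1q\zz\Big)<\frac1{qq'}\quad\text{for some }l\in\{0,1,2,3\},\label{latt}
\end{equation}
and $l=0$ if and only if $q\equiv2\pmod4$.

\medskip
{\bf Choice of the weights.} Choose $\var_j\ge0$, $\var_j\to0$, such that $H_n=\sum_{j\le n}\var_j/j$ tends to infinity and $H_n\le h_n/2$ for large $n$. Put
$$w_i=\frac{\sigma(1+\var_i)}i,\qquad\eta_i=\frac{\cos\pi\rho}{8\pi i}.$$
A step with $t=\omega w_i$, made near $x^\omega$, displaces the phase by $(4+o(1))\omega\eta_i$. Define the \emph{level} $k$ of the index $i$ by
$$q_k\le\frac1{100\eta_i}<q_{k+1},$$
and let $\omega_i=\sgn(q_k\rho-p_k)$. With $q=q_k$ and $q'=q_{k+1}$ we have $q=O(i)$ and $i=O(q')$. In Case A, if $q\not\equiv2\pmod4$, put
$$M(i)=\big\lfloor\min(\sqrt i/q,\ q'/i)\big\rfloor.$$
In all other cases put $M(i)=0$.

\medskip
{\bf The cycles.} The $t_n$ are constructed in consecutive cycles. They vanish unless stated otherwise; steps with $t_n=0$ are called \emph{free}. The cycle of index $i$ starts at a time $m$ with
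\begin{equation}\omega_ix_m\in[2\eta_i,6\eta_i].\label{start}\end{equation}
It uses the weights $w_{i+1},\dots,w_{i'}$, where $i'=i+M(i)+1\le2i$ is the index of the next cycle. We begin with a large index $i_0$ and a phase satisfying (\ref{start}).

Let $\omega=\omega_i$ and $M=M(i)$. Call the residue of $\omega x_n$ modulo $1/q$ the \emph{offset}. Initially it is at most $0.06/q$. A free step increases it by $|\delta|/q<1/(qq')$. As long as it lies in $[\eta_i,0.99/q]$, we have $\|x_n\|\ge\eta_i$.

1) If $M=0$, put $m^*=m$. If $M\ge1$, then $q^2\le i\le q'$, and $l\ne0$ in (\ref{latt}). In this case make free steps until the offset reaches $l/(4q)$. Within $q$ more free steps, the phase comes within $O(1/q')$ of $x^\omega$. At the next step, of number $m^*$, put
$$t_{m^*}=\omega(w_{i+1}+\dots+w_{i+M})=O(M/i)=o(1/q).$$
The offset is now at most $(\frac34+o(1))/q$. In both cases, the phase is outside $(-\eta_i,\eta_i)$ on $[m,m^*]$, and its free continuation stays outside for at least $q'/10$ more steps.

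2) Let $m'$ be the first time after $m^*$ at which the free continuation enters $(-\eta_{i'},\eta_{i'})$. It exists because $\rho$ is irrational, and $m'-m^*>q'/10$. Let $\bar q$ be the largest denominator not exceeding $q'/10$. Then $q_{k-7}\le\bar q\le q$ by (\ref{cf}). Put $\omega'=\omega_{i'}$. Choose $n\in(m'-\bar q,m']$ so that the free phase $x_{n-1}$ is closest to $x^{\omega'}$, and put $t_n=\omega'w_{i'}$. The distance $d=\|x_{n-1}-x^{\omega'}\|$ is at most $2/\bar q$.

This step shifts all the later phases by between $3\eta_{i'}$ and $5\eta_{i'}$, in the direction $\omega'$. So (\ref{start}) holds for the index $i'$ at time $m'$, and the next cycle starts there. For $n\le s<m'$, (\ref{cf}) gives
$$\|x_s\|\ge\|(m'-s)\rho\|-6\eta_{i'}\ge\frac1{2\bar q}-6\eta_{i'}\ge\eta_{i'}.$$
Thus $\|x_s\|\ge\eta_{2i}$ throughout the cycle.

\medskip
{\bf The total loss is finite.} The loss in 1) is $O(M/i^2)$. Its sum over all cycles is $O(\sum j^{-2})$. The loss in 2) is $O(d^2/i+i^{-3})$. We estimate the sum of $d^2/i$ over the cycles of level $k$.

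If $q'<10q$, then $\sum1/i=O(1)$, and the sum is $O(q_{k-7}^{-2})$.

If $q'\ge10q$, then $\bar q=q$. Suppose first that $q\equiv2\pmod4$. The $q$ phases examined in 2) are within $\eta_{i'}+1/q'$ of the $q$ points of $\frac1q\zz$. By (\ref{latt}), $d=O(1/i)$, and the sum is $O(\sum i^{-3})$.

Suppose now that $q'\ge10q$ and $q\not\equiv2\pmod4$. Then the sum is $O(q^{-2}\sum1/i)$. In Case B this is $O(q^{-2}\ln q')$. In Case A, distribute each term $1/i$ evenly over the $M(i)+1$ indices $j\in[i,i')$. Since $M(i)+1\ge\min(\sqrt i/q,q'/i)$, we get
$$\sum\frac1i=O\Big(\sum_{j\le O(q')}\frac1j\min\Big(1,\ \frac q{\sqrt j}+\frac j{q'}\Big)\Big)=O(\ln q).$$
So the sum is $O(q^{-2}\ln q)$.

All these bounds are summable over $k$; in Case B this uses (ii).

\medskip
{\bf Proof of convergence.} During the cycle of index $i$ we now have
$$L_n=\sigma(\ln i+H_i)+O(1),\qquad\ln G_n=\ln i+H_i+O(1).$$
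Since $\|x_n\|\ge\eta_{2i}$, it follows that $G_n\|x_n\|\to\infty$. Also $t_n\to0$ and $\sum|t_n|/G_n=O(\sum j^{-2})$. By Lemma \ref{crit}(b), the fraction converges.

It remains to compare $i$ with $n$. Below, $c$ denotes positive constants. A cycle lasts more than $q'/10$ steps. In Case A we have $M+1=O(q'/i)$, so the cycle lasts at least $c(i'^2-i^2)$ steps. Hence $i=O(\sqrt n)$.

In Case B, let $\hat q=q_{k+1}$, where $k$ is the level of $\lceil i/2\rceil$. Then $\hat q\ge ci$. For large $i$, each cycle with index in $[i/2,i)$ lasts at least $\hat q/10$ steps, so $n\ge ci\hat q$. Hence $W(n)\ge\min(\hat q,n/\hat q)\ge ci$.

In both cases $H_i\le H_n\le h_n/2$ for large $n$, and the required bound on $L_n$ follows. Theorem \ref{th3}(b) and the implication (ii)$\Rightarrow$(i) are proved.

\subsection{Necessity of the arithmetic condition}

Suppose that the series in (ii) diverges. Its terms with $q_{k+1}<q_k^{10}$ have a finite sum. Let $\mathcal K$ be the set of its remaining indices. Choose a nondecreasing sequence $\Psi(n)\to\infty$, with $1\le\Psi(n)\le\ln(n+2)$, that grows so slowly that
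\begin{equation}\sum_{k\in\mathcal K}\frac{\ln q_{k+1}}{q_k^2\,\Psi(q_{k+1}^2)}=\infty.\label{div}\end{equation}
Assume (i) for $h_n=\sigma\ln\Psi(n)$. Then for large $n$ we have $E_n\le\Psi(n)W(n)$, and some orbit satisfies $G_n\|x_n\|\ge1$. Put $D_n=E_n/G_n$. The increments of $\ln D_n$ are the losses, so $1/D_n$ is nonincreasing and lies in $(0,1]$.

Fix a large $k\in\mathcal K$, and keep the notation $q,q',\delta$. Consider the time intervals
$$J_m=[8mq',8(m+1)q'],\qquad q\le m\le\sqrt{q'}.$$
They lie in $[qq',q'^2]$. On $J_m$ we have
\begin{equation}G_n\le E_n\le16m\Psi(q'^2)=o(q').\label{Jm}\end{equation}
Call $J_m$ \emph{good} if $L_n$ grows by at most $1/(100Vq)$ on it. Since $L_{q'^2}=O(\ln q')$, at most $O(q\ln q')$ of the intervals are not good. As $q'\ge q^{10}$, it follows that
\begin{equation}\sum_{J_m\text{ good}}\frac1m\ge\frac12\ln q'-\ln q-\ln(q\ln q')-O(1)\ge\frac14\ln q'.\label{good}\end{equation}

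Let $J_m$ be good. Lift $qx_n$ to $\rr$, so that each step adds $\delta$ plus $q$ times the displacement by the flow. Over the first half of $J_m$, the terms $\delta$ add up to more than $2$ in absolute value, while the flow contributes at most $1/100$. So the lift crosses an integer at some step $n$ in this half.

Put $\ell=L_{n+q}-L_{n-1}$. Then $x_{n-1}$ is within $1/(qq')+V\ell$ of $\frac1q\zz$. Hence some $s\in[n,n+q]$ has $\|x_s\|\le2/q'+2V\ell$. Since $\|x_s\|\ge1/G_s$, (\ref{Jm}) gives $\ell\ge1/(4VG_s)$.

During the steps $n,\dots,n+q$, including the motion along the flow, the phase $x$ satisfies $\|qx\|\le1/10$. By (\ref{latt}), it therefore stays at distance at least $1/(10q)$ from both points $x^{\pm1}$. By (\ref{loss}), the loss over these steps is at least $c/(q^2G_s)$, with a constant $c\in(0,1)$. Since $G_s\ge2$ and $D_{n-1}\le D_s$, we obtain
$$\frac1{D_{n-1}}-\frac1{D_{n+q}}\ge\frac c{2q^2G_sD_s}=\frac c{2q^2E_s}\ge\frac c{32\,q^2m\,\Psi(q'^2)}.$$
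The intervals $J_m$, for all $k$ and $m$, do not overlap. By (\ref{good}) and (\ref{div}), the total decrease of $1/D_n$ is infinite, which is impossible. Theorem \ref{th4} is proved.

\section{Bibliography}

\parindent0pt\parskip4pt

[ABJL] G.E.Andrews, B.C.Berndt, L.Jacobsen, R.L.Lamphere. The continued fractions found in the unorganized portions of Ramanujan's notebooks. Mem. Amer. Math. Soc. 99 (1992), No. 477.

[AE] F.V.Atkinson, W.N.Everitt. Bounds for the point spectrum for a Sturm--Liouville equation. Proc. Roy. Soc. Edinburgh Sect. A 80 (1978), 57--66.

[BM] D.Bowman, J.Mc Laughlin. Asymptotics and sequential closures of continued fractions and generalizations. arXiv:0709.1909.

[CLL] J.Chu, W.Liu, K.Lyu. Optimal bounds for embedded eigenvalues of one-dimensional discrete Schr\"odinger operators with decaying potentials. arXiv:2609.03224.

[Gi] J.Gill. Infinite compositions of M\"obius transformations. Trans. Amer. Math. Soc. 176 (1973), 479--487.

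[Gl] A.A.Glutsyuk. On convergence of generalized continued fractions and Ramanujan's conjecture. arXiv:math/0412445.

[Kh] A.Ya.Khinchin. Continued fractions. University of Chicago Press, 1964.

[KLS] A.Kiselev, Y.Last, B.Simon. Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators. Comm. Math. Phys. 194 (1998), 1--45.

[Li] W.Liu. Criteria for embedded eigenvalues for discrete Schr\"odinger operators. arXiv:1805.02817.

[Lo] L.Lorentzen. Divergence of continued fractions related to hypergeometric series. Math. Comp. 62 (1994), 671--686.

[Ts] A.Tsygvintsev. On the convergence of continued fractions at Runckel's points. Ramanujan J. 15 (2008), 407--413; arXiv:math/0412298.

\end{document}
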